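\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lone}{\ell^1(\Sigma)}
\newcommand{\orb}{\mathfrak{o}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sumn}{\sum_{n\in\Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier transform and structure space]{The Fourier transform and the
structure space of the Banach algebra associated with a homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A homeomorphism $\sigma$ of a compact Hausdorff space $X$ gives rise to a
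crossed product Banach algebra $\lone$, where $\Sigma=(X,\sigma)$. De Jeu and
Tomiyama proved, under a compactness hypothesis, that certain parts of the
structure space of $\lone$ are homeomorphic to the product of a space of finite
orbits and $\T$.

We give a short and elementary proof of this theorem. The primitive ideals
associated with the points of $X$ are parameterized by $X\times\T$, and a glance
at Fourier transforms shows that this parameterization is continuous and open.
The theorem follows, and its compactness hypothesis is seen to hold for every
system. For an invariant set of periodic points, the product description is
valid precisely when the period is locally constant. We also show directly that
all primitive ideals are selfadjoint, and that they all come from points if $X$
is metrizable or all orbits are finite.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

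Let $\sigma$ be a homeomorphism of a compact Hausdorff space $X$. The system
$\Sigma=(X,\sigma)$ determines an involutive Banach algebra $\lone$, whose
enveloping $C^\ast$-algebra is the crossed product $C^\ast(\Sigma)$. The ideals
of $\lone$ were studied in \cite{DST,JT13}. Its structure space $\Pi$, i.e.\ the
set of kernels of algebraically irreducible representations in the hull-kernel
topology, was taken up by de Jeu and Tomiyama in \cite{JT16}.

An infinite orbit yields one primitive ideal, and a finite orbit $\orb$ yields a
primitive ideal $P_{\orb,\lambda}$ for each $\lambda\in\T$. Write $\Pi(S)$ for
the set of those that come from the orbits in an invariant set $S$. The main
result on the structure space, \cite[Theorem~5.10]{JT16}, assumes that $\Pi(X)$
is compact, and includes the statement that this is so if $X$ is metrizable or
all points are periodic. It then takes a finite disjoint union $S$ of closed
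invariant sets, each consisting of points of a single finite period, and asserts
that $(\orb,\lambda)\mapsto P_{\orb,\lambda}$ is a homeomorphism between the
compact Hausdorff spaces $S/\Z\times\T$ and $\Pi(S)$.

In \cite{JT16}, closures in $\Pi(X)$ are computed in order to show that the
inverse map is continuous when there is only one period. Compactness turns this
map into a homeomorphism, and the pieces are then glued together. To verify the
compactness hypothesis in the two cases mentioned, it is shown that
$\Pi(X)=\Pi$. This is the deepest part of the argument: it involves induced
dynamical systems, the classification of the finite dimensional irreducible
representations, and the theorem from \cite{DST} that the commutant of $C(X)$
meets every non-zero closed ideal non-trivially.

The purpose of the present paper is to prove the theorem without any of these
steps. We replace the parameter $\lambda$ by a $p$th root $z$ of it, where $p$
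is the period. All points of $X$ can then be treated alike, and we obtain a
surjection from $X\times\T$ onto $\Pi(X)$. The preimage of the hull of an ideal
is the set of common zeroes of the Fourier transforms of its elements, so this
map is continuous. The image of an open rectangle is the set of ideals that omit
a single element of the form $fh(\delta)$, so it is open. Hence $\Pi(X)$ is
always compact, and $\Pi(S)$ and $S/\Z\times\T$ are the same quotient of
$S\times\T$. Apart from elementary topology, all we need is Urysohn's lemma, the
Neumann series, and the absolute convergence of the Fourier series of a smooth
function.

Several ideas are taken from earlier work. The model is the theorem of Williams
\cite[Theorem~5.3]{W}, which describes the primitive ideal space of a separable
transformation group $C^\ast$-algebra of an abelian group $G$ as a quotient of
$X\times\widehat G$. For the finite dimensional part of the spectrum of
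$C^\ast(\Sigma)$, the product description is due to Kawamura and Tomiyama (see
\cite{KT} and \cite[Theorem~4.2.1]{T}). We use neither result. The Fourier
transform on $\lone$, and the relation between its zero sets and the ideals
associated with points, go back to the work on spectral synthesis in
\cite[Section~4]{JT13}; Lemma~\ref{lem:fourier} should be seen as a version of
that relation. Elements of $\ell^1(\Z)$ with prescribed zeroes already serve as
test elements in \cite[Lemma~5.7]{JT16}. Our contribution is the observation
that these tools give continuity and openness on all of $X\times\T$ in a few
lines, so that the theorem needs no information about general primitive ideals.

The sections below have the following contents.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:reps}, we
construct the representations associated with points, prove that they are
algebraically irreducible, and describe their kernels.

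Section~\ref{sec:structure} contains the open mapping result (see
Theorem~\ref{thm:open}), and the theorem of de Jeu and Tomiyama in a stronger
form (see Theorem~\ref{thm:main}). Its proof is complete at that point. We also
show that the remaining hypothesis is necessary (see
Proposition~\ref{prop:converse}).

The final Section~\ref{sec:general} is a supplement. In order to recover the
applications to the whole space $\Pi$ as well, we give a direct proof of the
results on general primitive ideals in \cite[Theorems~4.3 and~4.18(1)]{JT16}
(see Theorem~\ref{thm:general}).

\section{Preliminaries}\label{sec:prelim}

In this section, we collect the definitions and one elementary fact.

Vector spaces are complex and ideals are two-sided. Throughout, $X$ is a
non-empty compact Hausdorff space and $\sigma$ is a homeomorphism of $X$. We
write $\orb(x)$ for the orbit of $x$ and $\Per(\sigma)$ for the set of periodic
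points. The period $p(x)$ of $x\in\Per(\sigma)$ is the number of points of
$\orb(x)$. A set $S\subset X$ is \emph{invariant} if $\sigma(S)=S$. Its orbit
space $S/\Z$ carries the quotient topology. The map $S\to S/\Z$ is open, because
the saturation of an open set is the union of its translates.

\begin{lemma}\label{lem:hausdorff}
Let $S$ be invariant, and suppose that $\sigma^q$ is the identity on $S$ for
some $q\geq1$. Then different orbits in $S$ have disjoint invariant open
neighbourhoods in $S$. In particular, $S/\Z$ is Hausdorff.
\end{lemma}

\begin{proof}
The two orbits are finite, so they have disjoint open neighbourhoods $U_1,U_2$
in $S$. Replace $U_i$ by $\bigcap_{j=0}^{q-1}\sigma^j(U_i)$.
\end{proof}

The unital Banach algebra $\lone$ consists of the series
\[
a=\sumn f_n\delta^n,\qquad f_n\in C(X),\qquad
\Vert a\Vert=\sumn\Vert f_n\Vert_\infty<\infty .
\]
The product is determined by $\delta f\delta^{-1}=f\circ\sigma^{-1}$, and the
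involution by $f^\ast=\overline f$ and $\delta^\ast=\delta^{-1}$. The letters
$f_n$ will always denote the coefficients of $a$. For a closed invariant set
$Y$, we let $\K(Y)$ be the selfadjoint ideal of all $a$ such that every $f_n$
vanishes on $Y$.

The \emph{Fourier transform} of $a$ is the continuous function
\[
\widehat a(x,z)=\sumn f_n(x)z^n
\]
on $X\times\T$. If $h\in C^\infty(\T)$, then $h(z)=\sumn c_nz^n$ with
$\sumn|c_n|<\infty$, and we put $h(\delta)=\sumn c_n\delta^n\in\lone$. For
$f\in C(X)$, the Fourier transform of $fh(\delta)$ is $(x,z)\mapsto f(x)h(z)$.

A non-zero representation on a vector space is \emph{algebraically irreducible}
if it has no invariant subspaces other than the two trivial ones. The kernels of
such representations are the \emph{primitive ideals}, and $\Pi$ is the set of
primitive ideals of $\lone$. The closed sets of the \emph{hull-kernel topology}
are the hulls $\{P\in\Pi:I\subset P\}$ of the ideals $I$. In particular,
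$\{P\in\Pi:a\notin P\}$ is open for every $a\in\lone$. Subsets of $\Pi$ carry
the induced topology.

\section{Representations associated with points}\label{sec:reps}

Let $x\in X$ and $z\in\T$, write $\orb=\orb(x)$, and let $(e_y)_{y\in\orb}$ be
the standard basis of $\ell^1(\orb)$. The formulas
\[
\rho_{x,z}(f)e_y=f(y)e_y,\qquad \rho_{x,z}(\delta)e_y=ze_{\sigma y}
\]
respect the relation $\delta f\delta^{-1}=f\circ\sigma^{-1}$, and $\delta$ acts
as an invertible isometry. They therefore define a unital contractive
representation $\rho_{x,z}$ of $\lone$ on $\ell^1(\orb)$. We denote its kernel
by $P(x,z)$. The matrix of $\rho_{x,z}(a)$ has, in row $y$ and column $y'$, the
entry
\begin{equation}\label{eq:entries}
m_a(y,y')=\sum_{n\,:\,\sigma^ny'=y}f_n(y)z^n .
\end{equation}
Each row is absolutely summable, and $a\in P(x,z)$ if and only if all entries
are zero.

\begin{lemma}\label{lem:irreducible}
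The representation $\rho=\rho_{x,z}$ is algebraically irreducible.
\end{lemma}

\begin{proof}
Let $v\in\ell^1(\orb)$ be non-zero. After scaling, $v(y)=1$ for some
$y\in\orb$. Every basis vector is a unimodular multiple of some
$\rho(\delta^n)e_y$. Hence every $u\in\ell^1(\orb)$ equals $\rho(b)e_y$ for some
$b=\sumn c_n\delta^n$ with $c_n\in\C$ and $\Vert b\Vert=\Vert u\Vert$. It thus
suffices to show that $e_y\in\rho(\lone)v$.

Choose a continuous $g:X\to[0,1]$ with $g(y)=1$ that vanishes on a finite subset
of $\orb\setminus\{y\}$ so large that $\Vert\rho(g)v-e_y\Vert<1$. Then
$\rho(g)v=\rho(1+b)e_y$ with $\Vert b\Vert<1$, and so
$e_y=\rho\bigl((1+b)^{-1}g\bigr)v$.
\end{proof}

Hence each $P(x,z)$ is a primitive ideal. For an invariant set $S$, we put
\[
\Pi(S)=\{P(x,z):x\in S,\ z\in\T\}.
\]

\begin{lemma}\label{lem:fibres}
Let $x,y\in X$ and $z,w\in\T$.
\begin{enumerate}
\item If $x$ is aperiodic, then $P(x,z)=\K\bigl(\overline{\orb(x)}\bigr)$.
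\item If $x$ has period $p$, then $P(x,z)=P(y,w)$ if and only if
$y\in\orb(x)$ and $w^p=z^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ is aperiodic, then each sum in \eqref{eq:entries} has exactly one term.
This gives (1).

Let $x$ have period $p$. By its definition, $\rho_{x,z}$ depends on $x$ only
through $\orb(x)$. In the basis $v_j=z^je_{\sigma^jx}$, where $0\leq j<p$, it is
given by
\begin{equation}\label{eq:classical}
fv_j=f(\sigma^jx)v_j,\qquad \delta v_j=v_{j+1}\quad(j<p-1),\qquad
\delta v_{p-1}=z^pv_0,
\end{equation}
so its kernel depends on $z$ only through $z^p$. Conversely, let
$P(x,z)=P(y,w)$. Then the same elements of $C(X)$ vanish on $\orb(x)$ as on
$\orb(y)$, so $y\in\orb(x)$. Since $\delta^p-z^p$ belongs to $P(x,z)$ and acts
as $w^p-z^p$ under $\rho_{y,w}$, we have $w^p=z^p$.
\end{proof}

For a finite orbit $\orb$ with $p$ points and $\lambda\in\T$, we can therefore
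put $P_{\orb,\lambda}=P(x,z)$, where $x\in\orb$ and $z^p=\lambda$. In view of
\eqref{eq:classical} and Lemma~\ref{lem:fibres}(1), these ideals and the sets
$\Pi(S)$ are exactly those of \cite{JT16}.

\begin{lemma}\label{lem:fourier}
An ideal $I$ of $\lone$ is contained in $P(x,z)$ if and only if
$\widehat a(x,z)=0$ for all $a\in I$.
\end{lemma}

\begin{proof}
For $a\in\lone$, $j\in\Z$, and $g\in C(X)$, we have
\[
\widehat{\delta^{-j}ag}\,(x,z)
=\sumn f_n(\sigma^jx)\,g(\sigma^{j-n}x)\,z^{n-j}
=z^{-j}\sum_{y'\in\orb(x)}m_a(\sigma^jx,y')\,g(y').
\]
If $a\in P(x,z)$, then the choice $j=0$, $g=1$ gives $\widehat a(x,z)=0$.

Conversely, suppose that the Fourier transforms of all elements of $I$ vanish at
$(x,z)$, and let $a\in I$. Then the last sum is zero for all $j$ and $g$. We can
take $g:X\to[0,1]$ equal to $1$ at a given point of $\orb(x)$ and equal to $0$
on any finite set of other points. Since the rows are absolutely summable, it
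follows that every entry is zero. Hence $a\in P(x,z)$.
\end{proof}

\section{The structure space}\label{sec:structure}

We are now ready to determine the topology of $\Pi(S)$.

\begin{theorem}\label{thm:open}
For every invariant $S\subset X$, the surjection
\[
\Phi:S\times\T\to\Pi(S),\qquad \Phi(x,z)=P(x,z),
\]
is continuous and open.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fourier}, the preimage of the hull of an ideal $I$ is the set
of common zeroes in $S\times\T$ of the continuous functions $\widehat a$ for
$a\in I$. Hence $\Phi$ is continuous.

The rectangles $R=\{(x,z)\in S\times\T:f(x)h(z)\neq0\}$, where $f\in C(X)$ and
$0\neq h\in C^\infty(\T)$, form a base for the topology of $S\times\T$. To show
that $\Phi$ is open, it suffices to prove that
\[
\Phi(R)=\{P\in\Pi(S):fh(\delta)\notin P\}.
\]
If $(x,z)\in R$, then the Fourier transform of $fh(\delta)$ is non-zero at
$(x,z)$, so $fh(\delta)\notin P(x,z)$ by Lemma~\ref{lem:fourier}.

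Conversely, let $fh(\delta)\notin P(y,w)$ with $y\in S$. Then $\rho_{y,w}(f)$
and $\rho_{y,w}(h(\delta))$ are both non-zero. The first fact yields
$x\in\orb(y)$ with $f(x)\neq0$. If $y$ is aperiodic, take any $z$ with
$h(z)\neq0$. If $y$ has period $p$, then $\rho_{y,w}(\delta)^p=w^p$, so
$\rho_{y,w}(\delta)$ is diagonalizable and its eigenvalues $z$ satisfy
$z^p=w^p$. On the eigenspace for $z$, the element $h(\delta)$ acts as $h(z)$.
Hence the second fact yields $z$ with $z^p=w^p$ and $h(z)\neq0$. In both cases
$(x,z)\in R$, and $P(x,z)=P(y,w)$ by Lemma~\ref{lem:fibres}.
\end{proof}

\begin{corollary}\label{cor:compact}
If $S\subset X$ is closed and invariant, then $\Pi(S)$ is compact. In
particular, $\Pi(X)$ is compact for every system $\Sigma$.
\end{corollary}

The corollary shows that the compactness hypothesis of
\cite[Theorem~5.10]{JT16} always holds. The conclusions of that theorem form
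part (2) of our main result.

\begin{theorem}\label{thm:main}
For an invariant set $S\subset\Per(\sigma)$, define
\[
\Psi:S/\Z\times\T\to\Pi(S),\qquad\Psi(\orb,\lambda)=P_{\orb,\lambda}.
\]
\begin{enumerate}
\item If the period is locally constant on $S$, then $\Psi$ is a homeomorphism
between Hausdorff spaces.
\item Let $S=S_1\cup\dots\cup S_n$, where the $S_i$ are mutually disjoint closed
invariant subsets of $X$, and all points of $S_i$ have period $p_i$; the $p_i$
need not be different. Then $\Psi$ is a homeomorphism between compact Hausdorff
spaces. Moreover, $\Pi(S)$ is the topological disjoint union of the spaces
$\Pi(S_i)$, and $\Pi(S_i)$ is homeomorphic to $S_i/\Z\times\T$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), consider the surjection
\[
Q:S\times\T\to S/\Z\times\T,\qquad Q(x,z)=\bigl(\orb(x),z^{p(x)}\bigr).
\]
The points of period $p$ form an open subset of $S$, and over this subset $Q$ is
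the product of the orbit map and $z\mapsto z^p$. Hence $Q$ is continuous and
open. We have $\Phi=\Psi\circ Q$, and $\Psi$ is bijective by
Lemma~\ref{lem:fibres}(2). Thus $\Psi(O)=\Phi(Q^{-1}(O))$ and
$\Psi^{-1}(O')=Q(\Phi^{-1}(O'))$, and Theorem~\ref{thm:open} shows that these
sets are open if $O$ and $O'$ are. So $\Psi$ is a homeomorphism. The orbits of
each given size form an open subspace of $S/\Z$, which is Hausdorff by
Lemma~\ref{lem:hausdorff}. Hence $S/\Z$ is Hausdorff.

In (2), the set $S$ is compact and each $S_i$ is open in $S$. Hence (1) applies,
and both spaces are compact. The sets $S_i/\Z\times\T$ form a partition of
$S/\Z\times\T$ into open subspaces, and $\Psi$ maps them onto the sets
$\Pi(S_i)$.
\end{proof}

The hypothesis in part (1) cannot be weakened.

\begin{proposition}\label{prop:converse}
Let $S\subset\Per(\sigma)$ be invariant. If the period is not locally constant
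on $S$, then $\Pi(S)$ is not Hausdorff and $\Psi$ is not a homeomorphism.
\end{proposition}

\begin{proof}
There is a net $x_i\to x$ in $S$ such that $p_i=p(x_i)$ differs from $p=p(x)$
for all $i$. If $d$ is a proper divisor of $p$, then $\sigma^d$ fixes no point
near $x$, so we may assume that no $p_i$ divides $p$. The group
$\{w^p:w^{p_i}=1\}$ is then non-trivial, and hence its elements have sum zero.
We can therefore choose $w_i$ with $w_i^{p_i}=1$ and
$\operatorname{Re}w_i^p\leq0$. Along a subnet, $w_i\to w$, where $w^p\neq1$. By
Theorem~\ref{thm:open}, the net $P(x_i,1)=P(x_i,w_i)$ converges to the two
different ideals $P(x,1)$ and $P(x,w)$. Moreover, the second coordinate of
$\Psi^{-1}$ is $1$ on this net and $w^p$ at its limit $P(x,w)$, so $\Psi^{-1}$
is not continuous.
\end{proof}

\section{General primitive ideals}\label{sec:general}

Nothing so far has depended on knowing whether $\Pi(X)$ is all of $\Pi$. We now
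turn to this question, because the answer is needed when
Theorem~\ref{thm:main} is to describe the entire structure space.

We use three standard facts about a primitive ideal $P$ of a complex unital
Banach algebra $A$ (see \cite[\S\S14, 24, 25]{BD}). It is closed. It is prime,
i.e.\ $aAb\subset P$ implies that $a\in P$ or $b\in P$. Finally, by Schur's
lemma, the centre of $A/P$ consists of the scalars.

For $A=\lone$, the ideal $P\cap C(X)$ of $C(X)$ is closed, proper, and stable
under conjugation by $\delta^{\pm1}$. It therefore consists of the functions
that vanish on a non-empty closed invariant set $X_P$. Since $P$ is closed,
$\K(X_P)\subset P$.

The proof below follows the case distinction of \cite[Section~4]{JT16}. In the
first case, we replace the appeal to \cite{DST} by the familiar device of
cutting down with functions of small support; see \cite{BK,R} for general
results on ideals of Banach algebra crossed products of topologically free
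actions.

\begin{theorem}\label{thm:general}
Let $P$ be a primitive ideal of $\lone$, and write $Y=X_P$.
\begin{enumerate}
\item If the aperiodic points of $Y$ are dense in $Y$, then $P=\K(Y)$.
\item Otherwise, $P=P(x,z)$ for some periodic point $x$ and some $z\in\T$.
\end{enumerate}
Consequently, $P$ is selfadjoint. If $Y$ is metrizable or consists of periodic
points, then $P\in\Pi(X)$.
\end{theorem}

\begin{proof}
We first show that $Y$ is topologically transitive. Let $U,V\subset X$ be open
sets that meet $Y$, and choose $f,g\in C(X)\setminus P$ vanishing outside $U$
and $V$, respectively. If $U\cap\sigma^n(V)\cap Y$ were empty for all $n$, then
$f\lone g\subset\K(Y)\subset P$, which is impossible because $P$ is prime. Hence
the translates of any non-empty open subset of $Y$ have dense union in $Y$.

For (1), suppose that $a\in P\setminus\K(Y)$. Some coefficient of $a$ is
non-zero at an aperiodic point $y\in Y$. After multiplying $a$ on the right by a
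power of $\delta$ and on the left by a function, we may assume that $f_0=1$ on
an open neighbourhood $U$ of $y$ in $X$. Choose $N$ such that
$r=\sum_{|n|>N}f_n\delta^n$ has norm less than $1$, and shrink $U$ so that
$U\cap\sigma^n(U)=\emptyset$ for $0<|n|\leq N$. Take continuous
$g,k:X\to[0,1]$ vanishing outside $U$, with $k(y)=1$ and $kg=k$. Then $kf_0g=k$,
and $kf_n\delta^ng=0$ for $0<|n|\leq N$. Hence
\[
k(1+rg)=kag\in P.
\]
Since $1+rg$ is invertible, $k\in P$. This contradicts $k(y)=1$.

For (2), Baire's theorem yields $q\geq1$ such that $\sigma^q$ is the identity on
a non-empty open subset of $Y$. By transitivity and continuity, it is the
identity on $Y$. Transitivity and Lemma~\ref{lem:hausdorff} now force $Y$ to be
a single orbit $\orb(x)$, say of size $p$. Then $\delta^p$ is central modulo
$\K(Y)$, so $\delta^p-\lambda\in P$ for some $\lambda\in\C$. As
$\Vert\delta^{p}\Vert=\Vert\delta^{-p}\Vert=1$, we have $\lambda\in\T$. Choose
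$z$ with $z^p=\lambda$. For $a\in\lone$ and $0\leq j<p$, put
$g_j=\sum_{l\in\Z}\lambda^lf_{j+lp}$. Then
\[
a-\sum_{j=0}^{p-1}g_j\delta^j\in P
\qquad\text{and}\qquad
m_a(y,\sigma^{-j}y)=z^jg_j(y)\quad(y\in Y),
\]
because $P$ is closed and by \eqref{eq:entries}, respectively. If $a\in P(x,z)$,
then all $g_j$ vanish on $Y$, so $a\in P$. The second formula also shows that
$\rho_{x,z}$ maps onto the simple algebra of all $p\times p$ matrices. Hence
$P(x,z)$ is a maximal ideal, and $P=P(x,z)$.

The ideal $\K(Y)$ is selfadjoint. For periodic $x$, so is $P(x,z)$, since
$\rho_{x,z}$ is a $^\ast$-representation for the inner product that makes the
$e_y$ orthonormal. If $Y$ consists of periodic points, then we are in case (2).
If $Y$ is metrizable and we are in case (1), let $(V_k)$ be a countable base of
non-empty open subsets of $Y$. By transitivity and Baire's theorem, there is a
point $x\in\bigcap_k\bigcup_n\sigma^n(V_k)$. Its orbit is dense in the infinite
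set $Y$, so $x$ is aperiodic, and $P=\K(Y)=P(x,1)$.
\end{proof}

Combining this with Lemma~\ref{lem:fibres} and Theorems~\ref{thm:open}
and~\ref{thm:main}, we obtain the following.

\begin{corollary}\label{cor:whole}
Suppose that $X$ is metrizable or that $X=\Per(\sigma)$. Then $\Pi$ is
homeomorphic to the quotient of $X\times\T$ in which $(x,z)$ and $(y,w)$ are
identified when $\overline{\orb(x)}=\overline{\orb(y)}$ and $z^n=w^n$ for all
$n$ with $\sigma^nx=x$. If $X=\Per(\sigma)$ and the period is locally constant,
then $\Pi$ is homeomorphic to $X/\Z\times\T$.
\end{corollary}

\begin{example}
The last statement contains the examples of \cite{JT16}. If $X$ is finite, then
$\Pi$ is a disjoint union of circles, indexed by the orbits. If $\sigma$ is a
rotation of $\T$ of finite order $q$, then $x\mapsto x^q$ identifies the orbit
space with $\T$, so $\Pi$ is homeomorphic to $\T^2$.

Corollary~\ref{cor:whole} also covers systems to which the product description
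does not apply. If $\sigma(x)=-x$ on $X=[-1,1]$, then $\Pi$ is obtained from
$[0,1]\times\T$ by identifying $(x,z)$ with $(x,-z)$ for $x>0$ only. This space
is compact, but the ideals $P(0,z)$ and $P(0,-z)$ have no disjoint
neighbourhoods.
\end{example}

\begin{thebibliography}{99}

\bibitem{BK} K.\ Bardadyn and B.K.\ Kwa\'sniewski, \emph{Topologically free
actions and ideals in twisted Banach algebra crossed products}, 2023,
arXiv:2307.01685.

\bibitem{BD} F.F.\ Bonsall and J.\ Duncan, \emph{Complete normed algebras},
Springer, New York--Heidelberg, 1973.

\bibitem{DST} M.\ de Jeu, C.\ Svensson and J.\ Tomiyama, \emph{On the Banach
$^\ast$-algebra crossed product associated with a topological dynamical system},
J.\ Funct.\ Anal.\ {\bf 262} (2012), 4746--4765.

\bibitem{JT13} M.\ de Jeu and J.\ Tomiyama, \emph{Noncommutative spectral
synthesis for the involutive Banach algebra associated with a topological
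dynamical system}, Banach J.\ Math.\ Anal.\ {\bf 7} (2013), 103--135.

\bibitem{JT16} M.\ de Jeu and J.\ Tomiyama, \emph{Algebraically irreducible
representations and structure space of the Banach algebra associated with a
topological dynamical system}, Adv.\ Math.\ {\bf 301} (2016), 79--115,
arXiv:1407.8328.

\bibitem{KT} S.\ Kawamura and J.\ Tomiyama, \emph{Finite-dimensional irreducible
representations of $C^\ast$-algebras associated with topological dynamical
systems}, Math.\ Scand.\ {\bf 56} (1985), 241--248.

\bibitem{R} T.\ Roland, \emph{On the involutive Banach algebra associated to
topologically free dynamical systems}, 2025, arXiv:2505.00108.

\bibitem{T} J.\ Tomiyama, \emph{Invitation to $C^\ast$-algebras and topological
dynamics}, World Scientific, Singapore, 1987.

\bibitem{W} D.P.\ Williams, \emph{The topology on the primitive ideal space of
transformation group $C^\ast$-algebras and C.C.R.\ transformation group
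$C^\ast$-algebras}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 266} (1981), 335--359.

\end{thebibliography}

\end{document}
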